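\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\newenvironment{dem}
  {\begin{trivlist}\item[]{\sc Proof.}~}
  {\hfill$\blacksquare$\end{trivlist}}
\newenvironment{rque}[1]
  {\begin{trivlist}\item[]{\sc #1.}~}
  {\hfill$\square$\end{trivlist}}

\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cst}{$C^*$-\relax}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{A short proof of $K$-amenability for amalgamated free products of amenable
  discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Vergnioux proved that an amalgamated free product of two amenable discrete quantum groups is
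  $K$-amenable, by showing that its Julg-Valette element equals the unit. We give a short proof
  of this theorem, in which the Julg-Valette operator is obtained from the universal property
  of the full free product and from Fell's absorption principle. It requires neither the
  reduced free product and its Fock module, nor a computation of the Haar state.
\end{abstract}

The purpose of this note is to simplify the proof of a theorem of Vergnioux
\cite[thm.~3.3]{Vergnioux}: amalgamated free products of amenable discrete quantum groups are
$K$-amenable. This property, which goes back to Cuntz \cite{Cuntz}, asks that the class of the
trivial representation in $KK$-theory be carried by representations weakly contained in the
regular one. For a group acting on a tree with amenable stabilizers, Julg and Valette
\cite{JulgValette} use the $\ell^2$-spaces of vertices and edges, with the operator sending each
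vertex to the first edge on its way to a fixed origin. Another approach to their homotopy is
given in \cite{Julg}.

For a free product $S = S_1*_TS_2$ in the quantum setting, the two $\ell^2$-spaces are easy to
define, and the homotopy takes a few lines. The work lies in the construction of the operator,
which takes three steps in \cite{Vergnioux}. The Haar state of $S$ is computed, so as to identify
$S_\red$ with Voiculescu's reduced amalgamated free product \cite{Voiculescu} acting on its Fock
module. The Hilbert modules of the expectations onto $S_1$ and $S_2$ are then described in terms
of submodules of the Fock module, by an induction on reduced words. Finally the commutation
relations are checked on these submodules.

The theorem has since been extended to graphs of quantum groups by Fima and Freslon
\cite{FimaFreslon}. Hasegawa \cite{Hasegawa} and Fima and Germain \cite{FimaGermain} established
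a $KK$-equivalence between full and reduced amalgamated free products of general \Cst algebras,
and the latter authors deduced that $K$-amenability of the factors is enough. These works also
rest on Fock modules. The most direct of them, \cite{Hasegawa}, follows the last two steps above,
and needs the first one in order to be applied to quantum groups.

Our proof does without the three steps. We add a trivial line to the space of edges, and we
conjugate the action of $S_2$ by the exchange of this line with the base edge. Using the
coproduct, we show that the resulting representation is the one on the space of vertices. The
unitary equivalence is the Julg-Valette operator, up to rank one, and its commutation relations
hold by construction. Reduced words occur only in Lemma~\ref{lem:words}, whose sole role is to
check that the operator is the same as in \cite{Vergnioux}.

Several ingredients are borrowed. Conjugating one factor by a unitary is how the homotopy is
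built in \cite{Cuntz,Vergnioux}, and we keep that homotopy; our point is that the same operation
also produces the operator. The compression in Lemma~\ref{lem:expectation} is the argument of
\cite[prop.~2.2]{Vergnioux}, and Lemma~\ref{lem:absorption} is a form of Fell's absorption
principle \cite{Fell}. The use of a universal property in place of normal forms has a
precedent in group theory, namely the proof by derivations that the Bass-Serre graph is a tree
\cite[chap.~I]{DicksDunwoody}.

\bigskip

The first section contains two elementary lemmas on quasi-regular representations. The second
one is the core of the note and compares the representations on edges and vertices. In the third
one we deduce the theorem.

\section{Quasi-regular representations of discrete \\ quantum groups}

As in \cite{Vergnioux}, a discrete quantum group is given by a Woronowicz \Cst algebra
$(S,\delta)$, which we take separable for the needs of $KK$-theory. We write $h$ for its Haar
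state and $\lambda : S\to S_\red$ for the regular representation, i.e.\ the GNS representation of
$h$. We use the following basic facts \cite{Woronowicz}. The coefficients of the irreducible
unitary corepresentations span a dense Hopf $*$-algebra $\cS\subset S$, on which $h$ is faithful.
If $x$, $y$ are coefficients of inequivalent irreducible corepresentations, then
$h(x^*y) = h(xy^*) = 0$.

A Woronowicz \Cst algebra is called amenable if it is reduced and its co-unit $\varepsilon$ is
continuous. Equivalently, its Haar state is faithful and $\varepsilon$ is continuous
\cite[thm.~2.2]{BMT}. Both conditions pass to Woronowicz sub-\Cst algebras, by restriction.

Representations are unital and act on Hilbert spaces. If $\sigma$, $\sigma'$ are representations
of $S$, we put $\sigma\boxtimes\sigma' = (\sigma\otimes\sigma')\circ\delta$; this product is
associative. For $A\subset S$, we denote by $\Hom_A(\sigma,\sigma')$ the space of bounded
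operators $X$ such that $X\sigma(a) = \sigma'(a)X$ for all $a\in A$.

\bigskip

In the rest of the section, $A$ is an amenable Woronowicz sub-\Cst algebra of $S$. A vector $\xi$
is $A$-fixed for $\sigma$ if $\sigma(a)\xi = \varepsilon(a)\xi$ for all $a\in A$. A tensor
product of $A$-fixed vectors is $A$-fixed.

The irreducible corepresentations of $A$ are among those of $S$. Let $\cA$ be the span of their
coefficients, and $\cA^\perp$ the span of the coefficients of the remaining ones. Then
\[
  \cS = \cA\oplus\cA^\perp, \qquad \delta(\cA)\subset\cA\otimes\cA, \qquad
  \delta(\cA^\perp)\subset\cA^\perp\otimes\cA^\perp .
\]
By the facts recalled above, an element $x\in\cS$ lies in $\cA^\perp$ if and only if
$h(\cA x) = 0$, and also if and only if $h(x\cA) = 0$. Hence
$\cA\cA^\perp\cA\subset\cA^\perp$.

\begin{lem} \label{lem:expectation}
  The projection of $\cS$ onto $\cA$ along $\cA^\perp$ extends to a conditional expectation
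  $P_A : S\to A$, which factors through $S_\red$.
\end{lem}

\begin{dem}
  Let $\Omega$ be the cyclic vector of $\lambda$, and let $c(x)$ be the compression of
  $\lambda(x)$ to the closure of $\lambda(A)\Omega$. On $A$, the map $c$ is the GNS
  representation of the Haar state $h|_A$, so it is faithful. On $\cA^\perp$ it vanishes, since
  $h(\cA\cA^\perp\cA) = 0$. By density $c(S) = c(A)$, and we take $P_A = (c|_A)^{-1}\circ c$.
\end{dem}

We put $\varphi_A = \varepsilon\circ P_A$; for a group, this state is the indicator function of
the subgroup. Checking separately on $\cA$ and $\cA^\perp$, one gets
\begin{equation} \label{eq:convolution}
  (\id\otimes\varphi_A)\circ\delta = (\varphi_A\otimes\id)\circ\delta = P_A .
\end{equation}
The GNS construction $(H_A,\pi_A,\eta_A)$ of $\varphi_A$ is the quasi-regular representation.
The vector $\eta_A$ is $A$-fixed, because $\varphi_A$ restricts to the character $\varepsilon$
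on $A$. We denote by $e_A$ the orthogonal projection onto $\CC\eta_A$.

\begin{lem} \label{lem:absorption}
  Let $\xi$ be an $A$-fixed unit vector for a representation $\sigma$ of $S$. There is a unique
  $J\in\Hom_S(\pi_A,\sigma\boxtimes\pi_A)$ such that $J\eta_A = \xi\otimes\eta_A$. It is an
  isometry, and $(1\otimes e_A)J = Je_A$. The same holds with the two tensor factors in the
  opposite order.
\end{lem}

\begin{dem}
  For $x\in S$, Equation~(\ref{eq:convolution}) gives
  \[
    (1\otimes e_A)\,(\sigma\boxtimes\pi_A)(x)\,(\xi\otimes\eta_A)
    = \sigma(P_A(x))\xi\otimes\eta_A = \varphi_A(x)\,\xi\otimes\eta_A .
  \]
  In particular the vector state of $\xi\otimes\eta_A$ is $\varphi_A$, so that $J$ exists, is
  unique and is isometric. The two ends of the display are then the values of $(1\otimes e_A)J$
  and $Je_A$ at $\pi_A(x)\eta_A$. The proof for the opposite order is identical.
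\end{dem}

\section{Twisted representations of amalgamated \\ free products}

From now on $S_1$, $S_2$ are amenable Woronowicz \Cst algebras with a common Woronowicz sub-\Cst
algebra $T$, and $S = S_1*_TS_2$ is the full amalgamated free product. It is generated by copies
of $S_1$ and $S_2$ \cite{Blackadar}, and any two representations of $S_1$ and $S_2$ on the same
space which agree on $T$ extend to a representation of $S$. The coproducts of the factors turn
$S$ into a Woronowicz \Cst algebra \cite{Wang}, and their co-units extend to its co-unit
$\varepsilon : S\to\CC$. Nothing else about $S$ will be used.

Let $\sigma$ be a representation of $S$, and $v$ a unitary commuting with $\sigma(T)$. The
universal property provides a twisted representation $\sigma^v$ of $S$, given by
\[
  \sigma^v(a) = \sigma(a) \quad (a\in S_1), \qquad
  \sigma^v(a) = v\sigma(a)v^* \quad (a\in S_2).
\]
If $(\theta,w)$ is a second such pair, we have by definition
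\begin{equation} \label{eq:hom}
  X\in\Hom_S(\sigma^v,\theta^w) \iff
  X\in\Hom_{S_1}(\sigma,\theta) \text{ and } w^*Xv\in\Hom_{S_2}(\sigma,\theta).
\end{equation}
Since $\delta(S_i)\subset S_i\otimes S_i$, we also have
\begin{equation} \label{eq:tensor}
  \sigma^v\boxtimes\theta = (\sigma\boxtimes\theta)^{v\otimes1}, \qquad
  \theta\boxtimes\sigma^v = (\theta\boxtimes\sigma)^{1\otimes v}.
\end{equation}

\bigskip

We apply the first section to $T$, $S_1$ and $S_2$, and abbreviate
\[
  (K,\pi,\eta,e) = (H_T,\pi_T,\eta_T,e_T), \qquad
  (H_i,\pi_i,\eta_i) = (H_{S_i},\pi_{S_i},\eta_{S_i}).
\]
The space of edges is $K$, and the space of vertices is $H = H_1\oplus H_2$, with the
representation $\tau = \pi_1\oplus\pi_2$. These are the spaces $K_g$ and $H$ of
\cite[def.~3.2]{Vergnioux}, where $H_A$ is written as the GNS module of $P_A$ tensored by $\CC$
over $\varepsilon$. We put $K^\circ = K\ominus\CC\eta$, and we let
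$\tilde\pi = \pi\oplus\varepsilon$ act on $\tilde K = K\oplus\CC\omega$, with $\omega$ a unit
vector.

Let $u$ be the self-adjoint unitary of $H$ which exchanges $\eta_1$ and $\eta_2$ and fixes the
vectors orthogonal to both. In the same way, let $s$ be the self-adjoint unitary of $\tilde K$
which exchanges $\eta$ and $\omega$ and fixes $K^\circ$. These four vectors are $T$-fixed, so
that $e$, $u$ and $s$ commute with the actions of $T$.

\begin{lem} \label{lem:endpoint}
  There exist isometries $W_i\in\Hom_{S_i}(\pi,\tau\boxtimes\pi)$, $i = 1,2$, which coincide on
  $K^\circ$, map $K^\circ$ into $H\otimes K^\circ$, and satisfy
  \[
    W_1\eta = \eta_2\otimes\eta, \qquad W_2\eta = \eta_1\otimes\eta .
  \]
\end{lem}

\begin{dem}
  The self-adjoint unitary $U = u\otimes e + 1\otimes(1-e)$ of $H\otimes K$ commutes with
  $\tau(T)\otimes\pi(T)$, so we can form $\sigma = (\tau\boxtimes\pi)^U$. The vector
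  $\zeta = \eta_2\otimes\eta$ is $T$-fixed for $\sigma$, and Lemma~\ref{lem:absorption} yields an
  isometry
  \[
    J\in\Hom_S(\pi,\sigma\boxtimes\pi), \qquad J\eta = \zeta\otimes\eta, \qquad
    (1\otimes1\otimes e)J = Je .
  \]
  The same lemma yields an isometry $\Delta\in\Hom_S(\pi,\pi\boxtimes\pi)$ with
  $\Delta\eta = \eta\otimes\eta$. By uniqueness both orders give the same operator, hence
  $(e\otimes1)\Delta = \Delta e = (1\otimes e)\Delta$. Put $D = 1\otimes\Delta$, which
  intertwines $\tau\boxtimes\pi$ and $\tau\boxtimes\pi\boxtimes\pi$. The first of these two
  equalities shows that $DU = (U\otimes1)D$. By (\ref{eq:hom}), (\ref{eq:tensor}) and the second
  equality,
  \[
    D\in\Hom_S(\sigma,\sigma\boxtimes\pi), \qquad D\zeta = \zeta\otimes\eta, \qquad
    (1\otimes1\otimes e)D = D(1\otimes e).
  \]
  As $\eta$ is cyclic and $J\eta = D\zeta$, the range of $J$ is contained in the range of $D$.
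  Therefore $W_1 = D^*J$ is an isometry in $\Hom_S(\pi,\sigma)$, with $W_1\eta = \zeta$ and
  $(1\otimes e)W_1 = W_1e$. In particular $W_1$ maps $K^\circ$ into $H\otimes K^\circ$, where $U$
  is the identity. We take $W_2 = UW_1$, and the intertwining relations follow from
  (\ref{eq:hom}).
\end{dem}

\begin{rque}{Example}
  For a group $G = G_1*_{G_0}G_2$, the spaces $K$ and $H$ have orthonormal bases indexed by the
  edges $G/G_0$ and the vertices $G/G_1\sqcup G/G_2$ of the Bass-Serre tree. The lemma is then
  realized by $W_iy = f_i(y)\otimes y$, where $f_i(y)$ is the endpoint of the edge $y$ lying away
  from the vertex $G_i$. The proof finds this endpoint without measuring distances: one starts
  from the base edge with a marked endpoint, lets $G_1$ and $G_2$ act alternately, and moves the
  mark to the other endpoint whenever one changes group while standing on the base edge. The
  operator $U$ performs this move.
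\end{rque}

\begin{prp} \label{prp:twist}
  There is a unitary $\Psi\in\Hom_S(\tau,\tilde\pi^s)$ such that $\Psi\eta_1 = \omega$ and
  $\Psi\eta_2 = \eta$.
\end{prp}

\begin{dem}
  Put $\rho = \tilde\pi^s$, $\xi_1 = \omega$ and $\xi_2 = s\omega = \eta$. We embed $\tau$ and
  $\rho$ in $\tau\boxtimes\rho$ with the same range.

  The vector $\xi_i$ is $S_i$-fixed for $\rho$, so Lemma~\ref{lem:absorption} embeds $\pi_i$ in
  $\pi_i\boxtimes\rho$. The direct sum of the two embeddings is an isometry
  $V\in\Hom_S(\tau,\tau\boxtimes\rho)$ with $V\eta_i = \eta_i\otimes\xi_i$.

  Next, extend the operators of Lemma~\ref{lem:endpoint} to $\tilde K$ by
  $W_i\omega = \eta_i\otimes\omega$. This vector is $S_i$-fixed and orthogonal to $H\otimes K$,
  hence $W_i$ is an isometry in $\Hom_{S_i}(\tilde\pi,\tau\boxtimes\tilde\pi)$. We have
  \[
    (1\otimes s)\,W_1\,s = W_2 ,
  \]
  since both sides agree with $W_1$ on $K^\circ$, send $\eta$ to $\eta_1\otimes\eta$ and send
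  $\omega$ to $\eta_2\otimes\omega$. By (\ref{eq:hom}) and (\ref{eq:tensor}) it follows that
  $W_1\in\Hom_S(\rho,\tau\boxtimes\rho)$. Moreover $W_1\xi_i = \eta_i\otimes\xi_i = V\eta_i$.

  The pair $\{\eta_1,\eta_2\}$ is cyclic for $\tau$, and $\{\xi_1,\xi_2\}$ is cyclic for $\rho$.
  Indeed, a closed $\rho$-invariant subspace containing $\omega$ and $\eta$ contains the range of
  $s-1$; it is thus invariant under $s$, hence under $\tilde\pi(S_1)$ and $\tilde\pi(S_2)$, and
  so it equals $\tilde K$. Consequently $V$ and $W_1$ have the same range, and we take
  $\Psi = W_1^*V$.
\end{dem}

\section{The Julg-Valette operator and $K$-amenability}

We put $\Psi_1 = \Psi$ and $\Psi_2 = s\Psi$. In view of (\ref{eq:hom}),
Proposition~\ref{prp:twist} says that these unitaries satisfy, for $\{i,j\} = \{1,2\}$,
\begin{equation} \label{eq:psi}
  \Psi_i\in\Hom_{S_i}(\tau,\tilde\pi), \qquad \Psi_i\eta_i = \omega, \qquad
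  \Psi_i\eta_j = \eta .
\end{equation}

\begin{df}
  The Julg-Valette operators of $(S_1,S_2,T)$ are $\Phi_i = q\Psi_i : H\to K$, $i = 1,2$, where
  $q$ is the orthogonal projection of $\tilde K$ onto $K$.
\end{df}

Before turning to the theorem, whose proof does not depend on it, we verify that these are the
operators of \cite[def.~3.2]{Vergnioux}. Put $\cS_i^\circ = \cS_i\cap\cT^\perp$, so that
$\cS_i = \cT\oplus\cS_i^\circ$. A reduced word of type $(i_1,\dots,i_n)$ is a product
$w = a_1\cdots a_n$ with $n\geq1$, $a_m\in\cS_{i_m}^\circ$ and $i_m\neq i_{m+1}$. Omitting the
representations from the notation, Vergnioux's $i$-th operator is given by
\[
  \eta_i\mapsto0, \qquad \eta_j\mapsto\eta \quad (j\neq i), \qquad
  w\eta_k\mapsto w\eta \quad (w \text{ reduced},\ i_n\neq k).
\]
The first two formulas hold for $\Phi_i$ by (\ref{eq:psi}), and the next lemma completes the
identification.

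\begin{lem} \label{lem:words}
  Let $k\in\{1,2\}$. For every reduced word $w$ with $i_n\neq k$ we have
  $\Psi_1w\eta_k = \Psi_2w\eta_k = w\eta$. Together with $\eta_k$, the vectors $w\eta_k$ span a
  dense subspace of $H_k$.
\end{lem}

\begin{dem}
  We prove the formula by induction on $n$, for both values of $k$. Note that it implies
  $\varphi_{S_k}(w) = \langle\Psi_k\eta_k,\Psi_kw\eta_k\rangle = \langle\omega,w\eta\rangle = 0$.
  By (\ref{eq:psi}), and by the induction hypothesis if $n\geq2$,
  \[
    \Psi_{i_1}w\eta_k = a_1\Psi_{i_1}a_2\cdots a_n\eta_k = w\eta .
  \]
  It remains to see that $s$ fixes $w\eta$, and for this it suffices that $w\in\cT^\perp$. This
  is clear if $n = 1$. If $n\geq2$, put $j = i_n$. The induction hypothesis gives
  $\varphi_{S_j}(w) = \varphi_{S_j}(a_1\cdots a_{n-1})\,\varepsilon(a_n) = 0$, and likewise for
  all words of the same type. Since $\delta(w)$ is a sum of tensor products of such words,
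  (\ref{eq:convolution}) shows that $P_{S_j}(w) = 0$. Thus $w\in\cS_j^\perp\subset\cT^\perp$.

  The span $M$ of $\eta_k$ and the $w\eta_k$ is stable under $\cT$, because
  $\cT\cS_l^\circ\subset\cS_l^\circ$ for $l = 1,2$. It is also stable under any
  $a\in\cS_l^\circ$: we have $a\eta_k\in M$, the word $aw$ is reduced if $l\neq i_1$, and if
  $l = i_1$ we decompose $aa_1$ in $\cT\oplus\cS_l^\circ$. As $\eta_k$ is cyclic, $M$ is dense.
\end{dem}

We write cycles for $KK(S,\CC)$ as triples $(\sigma_0,\sigma_1,F)$, where $\sigma_0$ and
$\sigma_1$ are the even and odd representations, and $F$ is a unitary intertwiner from $\sigma_0$
to $\sigma_1$ modulo compact operators. Thus $[\varepsilon]$ is the class of
$(\varepsilon,0,0)$. The discrete quantum group is $K$-amenable if the unit of its equivariant
group $KK_{\hat S}(\CC,\CC)$, in the sense of \cite{BaajSkandalis}, is the class of a cycle whose
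representations are weakly contained in the regular one.

\begin{thm}[Vergnioux] \label{thm:main}
  Let $S_1$, $S_2$ be amenable Woronowicz \Cst algebras with a common Woronowicz sub-\Cst algebra
  $T$, let $S = S_1*_TS_2$ and $i\in\{1,2\}$.
  \begin{enumerate}
  \item \label{it:regular} The representations $\tau$ and $\pi$ are weakly contained in the
    regular representation of $S$.
  \item \label{it:cycle} The operator $\Phi_i$ is Fredholm, and $\Phi_i\tau(x)-\pi(x)\Phi_i$ is
    compact for all $x\in S$. The triple $(\tau,\pi,\Phi_i)$ defines a class
    $\alpha\in KK(S_\red,\CC)$.
  \item \label{it:unit} We have $\lambda^*(\alpha) = [\varepsilon]$ in $KK(S,\CC)$, and the
    discrete quantum group given by $S$ is $K$-amenable.
  \end{enumerate}
\end{thm}

\begin{dem} ~ \\ \indent
  \ref{it:regular}. By Lemma~\ref{lem:expectation} the states $\varphi_T$, $\varphi_{S_1}$ and
  $\varphi_{S_2}$ factor through $S_\red$, hence so do their GNS representations.

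  \ref{it:cycle}. By (\ref{eq:psi}), $\Phi_i$ is a co-isometry with kernel $\CC\eta_i$, and it
  intertwines the actions of $S_i$. The difference $\Phi_1-\Phi_2 = q(1-s)\Psi$ has rank one.
  Both operators therefore intertwine the actions of $S_1$ and $S_2$, hence of $S$, modulo
  compact operators.

  \ref{it:unit}. The triple $(\tau,\tilde\pi,\Psi)$ is a finite-rank perturbation of the direct
  sum of $(\tau,\pi,\Phi_i)$ and $(0,\varepsilon,0)$, so its class is
  $\lambda^*(\alpha)-[\varepsilon]$. Choose a path $(z_t)_{t\in[0,1]}$ from $1$ to $-1$ in the
  unit circle. The unitaries
  \[
    s_t = \tfrac12(1+s) + \tfrac12 z_t(1-s)
  \]
  join $1$ to $s$, commute with $\tilde\pi(T)$, and differ from $1$ by operators of rank at most
  one. Put $\rho_t = \tilde\pi^{s_t}$. The map $t\mapsto\rho_t(x)-\rho_1(x)$ is a norm-continuous
  path of compact operators for $x\in S_1\cup S_2$, hence for all $x\in S$. By
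  Proposition~\ref{prp:twist} the cycle $(\tau,\rho_1,\Psi)$ is degenerate. The triples
  $(\tau,\rho_t,\Psi)$ thus form a homotopy from $(\tau,\tilde\pi,\Psi)$ to a degenerate cycle,
  and $\lambda^*(\alpha) = [\varepsilon]$.

  This computation is also valid in $KK_{\hat S}(\CC,\CC)$. Indeed $\hat S$ is the $c_0$-sum of
  the matrix algebras $M_{n_r}(\CC)$ attached to the irreducible corepresentations
  $v_r\in S\otimes M_{n_r}(\CC)$, and a representation $\sigma$ of $S$ lets the quantum group act
  through the unitaries $(\sigma\otimes\id)(v_r)$. The equivariance condition on the operator of
  a cycle, or of a homotopy, is that it commutes modulo compact operators with the entries of
  each of these unitaries. All the triples above satisfy it, and $(\varepsilon,0,0)$ represents
  the unit. So $(\tau,\pi,\Phi_i)$ represents the unit as well, and $K$-amenability follows from
  point~\ref{it:regular}.
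\end{dem}

\begin{rque}{Remark}
  The proof of Lemma~\ref{lem:words} shows that $P_T$ vanishes on reduced words. The freeness of
  $S_1$ and $S_2$ over $T$, which is the starting point of the construction in \cite{Vergnioux},
  is thus recovered as a by-product. On the other hand, the second section depends on tensor
  products of representations, so it does not apply to the general \Cst algebras treated in
  \cite{Hasegawa,FimaGermain}.
\end{rque}

\end{document}
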